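\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Balayage of measures: exact asymptotics near a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be the balayage onto $\partial\Omega$ of a measure that behaves like $|z-z_0|^{2b-2}d^2z$ near a corner $z_0$ of opening $\pi\alpha$. For H\"older-$C^1$ corners, Charlier and Lenells found the order of magnitude of $\nu(B_r(z_0))$ and asked for the optimal constants. We determine the leading term for all $b>0$ and $0<\alpha\le 2$, without any smoothness or connectivity assumption. If $2b<\frac1\alpha$, it is always $\frac{\tan(\pi\alpha b)}{2b^2}r^{2b}$. If $2b\ge\frac1\alpha$, we express it through harmonic measure and give sharp geometric conditions for the logarithmic law and the power law. For $\alpha<2$ we describe all the behaviors that occur without these conditions. We also treat several corners and cusps at one point, and find the asymptotics of the density of $\nu$ at Dini-smooth corners.
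\end{abstract}
\noindent
{\small{\sc AMS Subject Classification (2020)}: 31A15, 31A20, 30C85}

\noindent
{\small{\sc Keywords}: Balayage, harmonic measure, corner, regular variation.}

\section{Introduction}

Let $\mu$ be a finite non-negative measure on an open subset $\Omega$ of the Riemann sphere $\C^*$. Its balayage $\nu=\Bal(\mu,\partial\Omega)$ is the measure on $\partial \Omega$ given by
\begin{equation}\label{bal}
\nu(E)=\int_\Omega\omega(z,E,\Omega)\,d\mu(z),
\end{equation}
where $\omega$ denotes harmonic measure. It is the boundary charge that produces the same exterior field as $\mu$, see \cite[Section II.4]{SaTo}. It also describes where the particles of a Coulomb gas go when they are excluded from $\Omega$ \cite{AR,C}.

Write $B_r=B_r(z_0)$ for the open disk of radius $r$ centered at a point $z_0\in\partial\Omega$. Suppose that $\Omega$ has a H\"older-$C^1$ corner of opening $\pi\alpha$ at $z_0$, and that $d\mu(z)=(1+o(1))|z-z_0|^{2b-2}d^2z$ as $z\to z_0$. Confirming a conjecture from \cite{C}, Charlier and Lenells \cite[Theorem 2.1]{CL} proved that, up to factors $1+o(1)$ as $r\to0$,
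\begin{equation}\label{CLbounds}
\begin{aligned}
\frac{\tan(\pi\alpha b)}{2b^2}&\le\frac{\nu(B_r)}{r^{2b}}\le\frac{\pi\alpha}{2b}\bigg(1+\frac{16b}{\pi(\frac1\alpha-2b)}\bigg)&&\text{if }2b<\tfrac1\alpha,\\
\frac{2}{\pi b}&\le\frac{\nu(B_r)}{r^{2b}\log\frac1r}\le\frac4b&&\text{if }2b=\tfrac1\alpha,\\
c&\le\frac{\nu(B_r)}{r^{1/\alpha}}\le C&&\text{if }2b>\tfrac1\alpha.
\end{aligned}
\end{equation}
The first two lower bounds are attained by circular sectors \cite{C}. The optimal upper bounds are left as an open problem in \cite[Remark 3]{CL}. We answer the following broader question.

\begin{enumerate}
\item[] \textbf{Question:} What is the leading term of $\nu(B_r)$ at an arbitrary corner, and how much regularity of $\partial\Omega$ is needed for the rates in \eqref{CLbounds}?
\end{enumerate}

\noindent Our results are as follows.
\begin{enumerate}
\item All three quotients in \eqref{CLbounds} converge. The first two limits equal the lower bounds, which solves the problem posed in \cite{CL}.

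\item Smoothness is not needed. We only assume that $\Omega\cap B_r$ lies between two sectors whose sides deviate from the limiting directions by an angle $\varepsilon(r)\to0$. This suffices for the first limit. The second holds if $\varepsilon(r)\log\frac1r\to0$, and the third if $\int_0\varepsilon(r)\frac{dr}{r}<\infty$. Both conditions are sharp.

\item For $2b\ge\frac1\alpha$ we find the leading term with no condition on $\varepsilon$. It has the form $r^{1/\alpha}L(r)$, where $L$ is slowly varying and, if $2b=\frac1\alpha$, tends to infinity. For $\alpha<2$, every such $L$ occurs at some $C^1$ corner. Thus the rates in \eqref{CLbounds} hold at all corners precisely when $2b<\frac1\alpha$.

\item The results extend to several corners and cusps at one point. In particular, the formula of \cite{CLcusp} for a cusp holds without the analyticity assumptions made there.

\item At a Dini-smooth corner, the asymptotic formulas hold pointwise for the density of $\nu$.
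\end{enumerate}

Several ingredients have a long history. For simply connected domains, the behavior of harmonic measure at a corner and the role of the Dini condition belong to the theory of Ostrowski and Warschawski \cite{O,W}, see also \cite{P,GM}. For piecewise smooth boundaries, the appearance of powers and logarithms in solutions of Poisson's equation is classical \cite{Ko}; see \cite{H} for a recent use of it at corners with $C^2$ sides. Kozlov and Maz'ya \cite{KM} obtained asymptotic formulas near Lipschitz boundary points without a Dini condition. Closest to our geometric setting is the work of Kriventsov and Li \cite{KL} on harmonic functions at boundary points that merely have a tangent cone. Like them, we use an iteration over scales of three-annulus type, a method associated with Simon \cite{S}. What we need beyond these works is an estimate of $\omega(z,\partial\Omega\cap B_r,\Omega)$ that is uniform in both $z$ and $r$, so that it can be integrated in \eqref{bal}. This is Proposition \ref{prop}, which we prove by comparing Brownian paths.

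\section{Main results}

We write $f\sim g$ if $f/g\to1$, and abbreviate $\omega(z,B_r)=\omega(z,\partial\Omega\cap B_r,\Omega)$. A positive measurable function $f$ is \emph{regularly varying of index $\gamma$} (at $0$, or at $\infty$) if $f(xr)/f(r)\to x^\gamma$ for every $x>0$. The convergence is then locally uniform in $x$ \cite[Theorem 1.2.1]{BGT}. If $\gamma=0$, then $f$ is \emph{slowly varying}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{definition}\label{def}
Let $\Omega\subset\C^*$ be open, $z_0\in\partial\Omega\cap\C$, and $0\le\alpha\le2$. Let $\varepsilon:(0,\rho_0]\to[0,\infty)$ be non-decreasing with $\varepsilon(0+)=0$. We call $\Omega$ \emph{sectorial at $z_0$, with opening $\pi\alpha$ and defect $\varepsilon$}, if there are $\phi\in\R$ and a continuous branch $\theta$ of $\arg(z-z_0)-\phi$ on $\Omega\cap B_{\rho_0}$ such that, for all $r\le\rho_0$:
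\begin{enumerate}[(a)]
\item $-\varepsilon(r)\le\theta\le\pi\alpha+\varepsilon(r)$ on $\Omega\cap B_r$;
\item if $0<s<r$ and $\varepsilon(r)<\vartheta<\pi\alpha-\varepsilon(r)$, then $z=z_0+se^{i(\phi+\vartheta)}$ lies in $\Omega$ and $\theta(z)=\vartheta$.
\end{enumerate}
\end{definition}

The boundary of such a set may have infinite length and infinitely many components near $z_0$. The case $\alpha=0$ is an outward-pointing cusp. Every corner in the sense of \cite{CL}, smooth or not, is sectorial, and a H\"older-$C^1$ corner has defect $O(r^\gamma)$ for some $\gamma>0$ (Lemma \ref{cornerlemma}).

Unless stated otherwise, $\mu$ is a finite non-negative Borel measure on $\Omega$, $b>0$, and in a neighborhood of $z_0$
\begin{equation}\label{M}
d\mu(z)=g(z)|z-z_0|^{2b-2}d^2z,\qquad\text{where } g(z)\to1\text{ as }z\to z_0 .
\end{equation}
This is the hypothesis on $\mu$ made in \cite{CL}. Throughout, $\nu=\Bal(\mu,\partial\Omega)$. We will refer to two conditions on the defect:
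\begin{align}
&\varepsilon(r)\log\tfrac1r\to0\quad\text{as }r\to0,\label{Log}\\
&\int_0^{\rho_0}\varepsilon(r)\frac{dr}{r}<\infty.\label{Dini}
\end{align}
The second implies the first, because $\varepsilon(r)\log\frac1r\le2\int_r^{\sqrt r}\varepsilon(s)\frac{ds}s$.

\subsection{A single corner}

\begin{theorem}[A single corner]\label{th1}
Let $\Omega$ be sectorial at $z_0$ with opening $\pi\alpha\in(0,2\pi]$. As $r\to0$,
\begin{equation}\label{main}
\nu(B_r)\sim\begin{cases}
\dfrac{\tan(\pi\alpha b)}{2b^2}\,r^{2b}&\text{if }2b<\frac1\alpha,\\[3mm]
\dfrac{2}{\pi b}\,r^{2b}\log\dfrac1r&\text{if $2b=\frac1\alpha$ and \eqref{Log} holds},\\[3mm]
\kappa\,r^{1/\alpha}&\text{if $2b>\frac1\alpha$ and \eqref{Dini} holds},
\end{cases}
\end{equation}
where
\[
\kappa=\int_\Omega\Big(\lim_{r\to0}r^{-1/\alpha}\omega(z,B_r)\Big)d\mu(z)\in(0,\infty).
\]
\end{theorem}

\begin{remark}
H\"older-$C^1$ corners satisfy \eqref{Dini}. Hence the optimal constants sought in \cite[Remark 3]{CL} are $C_1=\frac{\tan(\pi\alpha b)}{2b^2}$ and $C_2=\frac2{\pi b}$.
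\end{remark}

To remove \eqref{Log} and \eqref{Dini}, fix a point $z_*$ in the component of $\Omega$ that contains an initial segment of the bisector $\theta=\frac{\pi\alpha}2$. Put
\begin{equation}\label{hK}
h(r)=\omega(z_*,B_r),\qquad K(z)=\lim_{r\to0}\frac{\omega(z,B_r)}{h(r)},
\end{equation}
and define $\ell$ by $h(r)=r^{1/\alpha}\ell(\log\frac1r)$. We show in Proposition \ref{prop} that the limit $K$, a Martin kernel with pole at $z_0$, exists.

\begin{theorem}[Arbitrary defect]\label{th2}
Let $\Omega$ be sectorial at $z_0$ with opening $\pi\alpha\in(0,2\pi]$, and let $2b\ge\frac1\alpha$. As $r\to0$,
\begin{equation}\label{general}
\nu(B_r)\sim\begin{cases}
\displaystyle h(r)\int_\Omega K\,d\mu&\displaystyle\text{if }\int_0^{\rho_0}\frac{s^{2b-1}}{h(s)}ds<\infty,\\[4mm]
\displaystyle\frac{2}{\pi b}\,h(r)\int_r^{\rho_0}\frac{s^{2b-1}}{h(s)}ds&\text{otherwise}.
\end{cases}
\end{equation}
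In the first case $0<\int_\Omega K\,d\mu<\infty$, and the second case can occur only if $2b=\frac1\alpha$. Moreover:
\begin{enumerate}[$(i)$]
\item $r^{-1/\alpha}\nu(B_r)$ is slowly varying at $0$, and it tends to infinity if $2b=\frac1\alpha$.
\item For $2b=\frac1\alpha$, the second formula in \eqref{main} holds if and only if $\ell$ is slowly varying at $\infty$.
\item For $2b>\frac1\alpha$, the quotient $r^{-1/\alpha}\nu(B_r)$ has a limit in $(0,\infty)$ if and only if $\ell$ has such a limit at $\infty$.
\end{enumerate}
\end{theorem}

The next theorem shows that assertion $(i)$ cannot be improved when $\alpha<2$, and that \eqref{Log} and \eqref{Dini} are sharp.

\begin{theorem}[Sharpness]\label{th3}
Let $0<\alpha\le2$ and $2b\ge\frac1\alpha$. In each of the following situations there are a bounded Jordan domain $\Omega$ with a corner of opening $\pi\alpha$ at $0$, and a finite measure $\mu$ equal to $|z|^{2b-2}d^2z$ near $0$, with the stated properties.
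\begin{enumerate}[$(i)$]
\item Let $\alpha<2$, and let $L$ be slowly varying at $0$, with $L(0+)=\infty$ if $2b=\frac1\alpha$. Then the corner is formed by $C^1$ arcs and $\nu(B_r)\sim r^{1/\alpha}L(r)$.
\item Let $2b=\frac1\alpha$ and $\lambda>0$. Then the defect is $O(1/\log\frac1r)$ and $\nu(B_r)\sim\frac{1}{1+\lambda}\frac2{\pi b}r^{2b}\log\frac1r$.
\item Let $2b>\frac1\alpha$, and let $\varepsilon$ be continuous and non-decreasing, with $\varepsilon(0+)=0$ and $\int_0\varepsilon(r)\frac{dr}r=\infty$. Then the defect is $\varepsilon$ and $\nu(B_r)=o(r^{1/\alpha})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part $(i)$ does not extend to $\alpha=2$, where Beurling's projection theorem \cite[Section III.9]{GM} forces $h(r)=O(r^{1/2})$. We do not determine which $L$ occur for that angle.
\end{remark}

\subsection{Multiple corners and cusps}

\begin{theorem}[Multiple corners and cusps]\label{th4}
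Let $\Omega\subset\C^*$ be open. Suppose that $\Omega\cap B_{\rho_0}$ is a disjoint union of open sets $U_1,\dots,U_m$, where $U_j$ is sectorial at $z_0$ with opening $\pi\alpha_j\in[0,2\pi]$. Let $\alpha=\max_j\alpha_j$, and let $m_\alpha$ be the number of $j$ with $\alpha_j=\alpha$.
\begin{enumerate}[$(i)$]
\item If $\alpha>0$, then $\nu(B_r)$ is regularly varying of index $\min\{2b,\frac1\alpha\}$, and
\[
\nu(B_r)\sim\begin{cases}
\sum_{j=1}^m\frac{\tan(\pi\alpha_jb)}{2b^2}\,r^{2b}&\text{if }2b<\frac1\alpha,\\[1mm]
m_\alpha\frac{2}{\pi b}\,r^{2b}\log\frac1r&\text{if $2b=\frac1\alpha$ and \eqref{Log} holds},\\[1mm]
\kappa'\,r^{1/\alpha}&\text{if $2b>\frac1\alpha$ and \eqref{Dini} holds},
\end{cases}
\]
for some $\kappa'\in(0,\infty)$. Conditions \eqref{Log} and \eqref{Dini} are imposed only on the $U_j$ with $\alpha_j=\alpha$.
\item If $\alpha=0$, then $\nu(B_r)\sim\mu(B_r)$ for every finite measure $\mu$ on $\Omega$ such that $\mu(B_r)$ is regularly varying at $0$. Here \eqref{M} is not assumed.
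\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\alpha=0$, that \eqref{M} holds, and that $\Omega\cap\partial B_r$ has length $\sim ar^{1+d}$ with $a,d>0$. Then $(ii)$ gives $\nu(B_r)\sim\frac{a}{2b+d}r^{2b+d}$. This formula was proved in \cite{CLcusp} for images, under power maps, of analytic cusps with small perturbation of angles.
\end{remark}

\subsection{The density}

An arc is \emph{Dini-smooth} if it has a parametrization whose derivative does not vanish and has a modulus of continuity $\varpi$ with $\int_0\varpi(x)\frac{dx}x<\infty$. A corner is Dini-smooth if both of its arcs are. This includes all H\"older-$C^1$ corners.

\begin{theorem}[Pointwise asymptotics]\label{th5}
Let $\Omega$ be a finitely connected Jordan domain with a Dini-smooth corner of opening $\pi\alpha\in(0,2\pi]$ at $z_0$. Near $z_0$, the measure $\nu$ has a density with respect to arclength that is continuous except possibly at $z_0$. As $z\to z_0$ along either arc,
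\[
\frac{d\nu}{|dz|}(z)\sim\begin{cases}
\frac{\tan(\pi\alpha b)}{2b}\,|z-z_0|^{2b-1}&\text{if }2b<\frac1\alpha,\\[1mm]
\frac2\pi\,|z-z_0|^{2b-1}\log\frac1{|z-z_0|}&\text{if }2b=\frac1\alpha,\\[1mm]
\frac{\kappa}{2\alpha}\,|z-z_0|^{\frac1\alpha-1}&\text{if }2b>\frac1\alpha.
\end{cases}
\]
\end{theorem}

\begin{remark}
Suppose that the function $g$ in \eqref{M} is only bounded above and below by positive constants. Then $\mu$ lies between two constant multiples of a measure satisfying \eqref{M}. So the formulas of Theorems \ref{th1}, \ref{th4}$(i)$ and \ref{th5} hold as two-sided bounds. For the density, such bounds are stated in \cite[Section 7]{CL}. They need a separate argument, since estimates of $\nu(B_r)$ cannot be differentiated.
\end{remark}

\section{Local structure of $\Omega$ near $z_0$}

From now on $z_0=0$, and $\phi=0$ when there is a single corner.

Recall the notion of a corner used in \cite{CL}. The domain $\Omega$ is bounded by finitely many disjoint Jordan curves, and near $0$ its boundary consists of two Jordan arcs $C_\pm$ ending at $0$. A continuous branch $\theta$ of $\arg z$ on $(\overline\Omega\cap B_{\rho_0})\setminus\{0\}$ tends to $0$ along $C_+$ and to $\pi\alpha>0$ along $C_-$. Finally, $\Omega$ contains an initial segment of the bisector.

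\begin{lemma}\label{cornerlemma}
A domain with a corner is sectorial. If the corner is Dini-smooth, then \eqref{Dini} holds. If it is H\"older-$C^1$, then $\varepsilon(r)=O(r^\gamma)$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
Let $\varepsilon(r)$ be the larger of $\sup|\theta|$ over $C_+\cap B_r\setminus\{0\}$ and $\sup|\theta-\pi\alpha|$ over $C_-\cap B_r\setminus\{0\}$. Take $\rho_0$ so small that $\varepsilon(\rho_0)<\frac{\pi\alpha}2$, that $\partial\Omega\cap B_{\rho_0}\subset C_+\cup C_-$, and that $C_+$ meets $\partial B_s$ for all $s\le\rho_0$.

A point $z\in\Omega\cap B_r$ lies on an arc of $\Omega\cap\partial B_{|z|}$ with endpoints on $C_+\cup C_-$. Since $\theta$ is monotone along this arc, (a) follows. The sector in (b) is connected, avoids $\partial\Omega$ and meets $\Omega$, so it lies in $\Omega$. On this sector $\theta-\vartheta$ is a constant multiple of $2\pi$, and (a) applied on the bisector shows that it is zero.

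If $w$ parametrizes $C_\pm$ with $w(0)=0$ and $w'(0)\neq0$, and $w'$ has modulus of continuity $\varpi$, then $w(x)=w'(0)x+O(x\varpi(x))$. Hence $\varepsilon(r)\le C\varpi(Cr)$, which gives the last two assertions.
\end{proof}

In all our settings, the complement of $\Omega$ meets every small circle about $0$, because $\arg z$ has no continuous branch on a circle. The complement is therefore not polar. Thus $\omega(z,\cdot,\Omega)$ is the law of $W_\tau$, where $W$ is a Brownian motion started at $z$ (on the sphere if $\infty\in\Omega$) and $\tau$ is its exit time from $\Omega$. We freely use the strong Markov property and conformal invariance.

Consider a Brownian motion in the strip $\{0<\im\zeta<w\}$, started at height $y$ and at distance $s$ from a vertical line. It reaches that line before leaving the strip with probability
\begin{equation}\label{strip}
\frac2\pi\arctan\frac{\sin(\pi y/w)}{\sinh(\pi s/w)}\le2e^{-\pi s/w}.
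\end{equation}

\begin{lemma}\label{crossing}
Suppose that on each component of $\Omega\cap B_R$, some continuous branch of $\arg z$ takes values in an interval of length $w$. Let $W$ start at $z\in\Omega$.
\begin{enumerate}[$(i)$]
\item If $|z|<R$, then $W$ reaches $\partial B_R$ by time $\tau$ with probability at most $2(|z|/R)^{\pi/w}$.
\item If $r<R\le|z|$, then $W$ reaches $\partial B_r$ by time $\tau$ with probability at most $4(r/R)^{\pi/(2w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is \eqref{strip} in the coordinate $\log z$. In $(ii)$, the path must first reach the circle of radius $\sqrt{rR}$. It must then travel within $\Omega$ to one of $\partial B_r$ and $\partial B_R$. Apply \eqref{strip} to each of these two circles.
\end{proof}

\section{Estimates of harmonic measure}\label{sec:harm}

In this section $\Omega$ is sectorial at $0$ with opening $\pi\alpha>0$. We decrease $\rho_0$ so that $\varepsilon(\rho_0)\le\alpha/2$. Let $\sin_+y=\sin y$ for $0\le y\le\pi$, and $\sin_+y=0$ otherwise. Our goal is the following.

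\begin{proposition}\label{prop}
Let $h$ and $\ell$ be as in \eqref{hK}.
\begin{enumerate}[$(i)$]
\item $h$ is regularly varying at $0$ of index $\frac1\alpha$. Under \eqref{Log}, $\ell$ is slowly varying at $\infty$. Under \eqref{Dini}, $\ell$ has a limit in $(0,\infty)$.
\item The limit $K$ in \eqref{hK} exists. It is non-negative, harmonic, and bounded on $\Omega\setminus B_r$ for every $r>0$. Moreover,
\[
h(|z|)K(z)=\frac2\pi\sin_+\frac{\theta(z)}\alpha+o(1)\qquad\text{as }z\to0\text{ in }\Omega.
\]
\item There is a function $\tilde h\sim h$ such that, for all small $r$ and all $z\in\Omega\setminus B_r$,
\[
\big|\omega(z,B_r)-\tilde h(r)K(z)\big|\le C\Big(\frac{r}{\min\{|z|,\rho_0\}}\Big)^{\frac3{2\alpha}}.
\]
\item For each $\gamma<\frac1\alpha$ and the same $r$ and $z$, we have $\omega(z,B_r)\le C_\gamma(r/\min\{|z|,\rho_0\})^\gamma$.
\end{enumerate}
\end{proposition}

\subsection{Strip coordinates}

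Put
\[
t=\frac1\alpha\log\frac{\rho_0}{|z|},\qquad y=\frac{\theta(z)}\alpha,\qquad\delta(T)=\frac{\varepsilon(\rho_0e^{-\alpha T})}{\alpha}\le\frac12 .
\]
The function $t$ is defined on all of $\Omega$. We identify $\Omega\cap B_{\rho_0}$ with its image $D\subset\{t>0\}$ under the injective anticonformal map $z\mapsto t+iy$. Let $S_\delta=\{-\delta<y<\pi+\delta\}$. Definition \ref{def} says that, for $T\ge0$,
\begin{equation}\label{sandwich}
S_{-\delta(T)}\cap\{t>T\}\subset D\cap\{t>T\}\subset S_{\delta(T)}.
\end{equation}

For $T>0$, let $\Omega_T=\Omega\cap\{t\le T\}$, and let $\sigma_T$ be the first time at which $t(W)=T$. Let $\cH_T$ be the space of bounded real Borel functions $v$ on $\Omega_T$ such that
\[
v(z)=\E_z\big[v(W_{\sigma_T});\,\sigma_T<\tau\big],\qquad z\in\Omega_T.
\]
If $v\in\cH_T$ and $0<T'\le T$, then $v\in\cH_{T'}$ by the strong Markov property. Consequently
\[
\|v\|_{T'}:=\sup_{\Omega_{T'}}|v|=\sup_{\Omega\cap\{t=T'\}}|v| .
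\]
We set $v(t+iy)=0$ if $0<t\le T$ and $t+iy\notin D$, and define
\[
a_v(t)=\frac2\pi\int_0^\pi v(t+iy)\sin y\,dy,\qquad\text{so that}\quad|a_v(t)|\le\frac4\pi\|v\|_t .
\]
The main example of an element of $\cH_T$ is $u_T=\omega(\cdot,B_r)$, where $r=\rho_0e^{-\alpha T}$. Errors are measured by the decreasing function
\[
\eta(T)=\delta(T/2)+e^{-T/6}.
\]

\begin{lemma}\label{onestep}
There is an absolute constant $C_0\ge1$ such that, for $T\ge2$, $v\in\cH_T$, $0<t\le T-1$ and $y\in\R$,
\begin{align}
\big|v(t+iy)-e^{t-T}a_v(T)\sin_+y\big|&\le C_0\big(e^{2(t-T)}+\eta(T)\big)\|v\|_T,\label{os1}\\
\big|a_v(t)-e^{t-T}a_v(T)\big|&\le C_0\,\eta(T)\|v\|_T.\label{os2}
\end{align}
\end{lemma}

\begin{proof}
Assume that $\|v\|_T=1$. Let $\tilde v$ be the bounded solution of the Dirichlet problem in $S_0\cap\{t<T\}$ with data $v(T+iy)$ on the end and $0$ on the sides, extended by $0$ outside $S_0$. Thus
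\[
\tilde v(t+iy)=\sum_{n\ge1}a_ne^{n(t-T)}\sin ny\quad\text{for }0<y<\pi,
\]
with $a_1=a_v(T)$ and $|a_n|\le2$. Both estimates follow once we show that
\begin{equation}\label{vtilde}
|v-\tilde v|\le C\eta(T)\qquad\text{for }0<t\le T-1.
\end{equation}
Lemma \ref{crossing}$(ii)$ with $w=\alpha(\pi+1)$ gives $\|v\|_{T/2}\le4e^{-T/6}$. By \eqref{strip}, $|\tilde v|\le2e^{-T/2}$ for $t\le T/2$. This proves \eqref{vtilde} for $t\le T/2$.

Let $T/2<t\le T-1$. Run a planar Brownian motion $W$ from $t+iy$ until the first time $\sigma$ at which $\re W=T$. For an open set $V$, let $\cA(V)$ be the event that $W[0,\sigma]\subset V$. Let $F$ be the event that $\re W>T/2$ on $[0,\sigma]$. The strong Markov property on the line $\re W=T/2$ and the two bounds above give
\begin{align*}
v(t+iy)&=\E[v(W_\sigma);\cA(D)\cap F]+O(e^{-T/6}),\\
\tilde v(t+iy)&=\E[v(W_\sigma);\cA(S_0)\cap F]+O(e^{-T/6}).
\end{align*}
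Let $\delta=\delta(T/2)$. By \eqref{sandwich}, both $\cA(D)\cap F$ and $\cA(S_0)\cap F$ contain $\cA(S_{-\delta})\cap F$ and are contained in $\cA(S_\delta)$. Hence
\[
|v-\tilde v|(t+iy)\le\PP(\cA(S_\delta))-\PP(\cA(S_{-\delta}))+Ce^{-T/6}.
\]
By \eqref{strip}, for $|x|\le\frac12$ and $q=\frac\pi{\pi+2x}$,
\[
\PP(\cA(S_x))=\frac2\pi\arctan\frac{\sin_+(q(y+x))}{\sinh(q(T-t))}.
\]
This is a Lipschitz function of $x$, uniformly in $y$ and in $T-t\ge1$. So \eqref{vtilde} holds.
\end{proof}

For $0<y<\pi$, let $X_y$ be the real part of the point where a Brownian motion started at $iy$ leaves $S_0$.

\begin{lemma}\label{blowup}
For $s\in\R$ and $0<y<\pi$, we have $u_T(T+s+iy)\to\PP(X_y>-s)$ as $T\to\infty$. In particular, $a_{u_T}(T)\to\frac2\pi$.
\end{lemma}

\begin{proof}
Start $W$ at $s+iy$. Almost surely, its exit times from $S_{\pm\delta}$ converge to its exit time from $S_0$ as $\delta\to0$. Almost surely, for large $T$, it also stays in $\{t>-T/2\}$ until it leaves $S_{1/2}$. By \eqref{sandwich}, its exit point from the translate $D-T$ therefore converges almost surely to its exit point from $S_0$. The law of $X_y$ has no atoms, so the first assertion follows. The second follows by bounded convergence, since $\PP(X_y>0)=\frac12$ by symmetry.
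\end{proof}

\subsection{Iteration}

Fix $\Lambda=2\log(8C_0)>4$, and fix $T_0\ge2$ with $\eta(T_0)\le e^{-4\Lambda}$.

\begin{lemma}\label{cone}
Let $v\in\cH_T$ satisfy $\|v\|_T\le2a_v(T)$. For $T_0\le t\le T-\Lambda$,
\[
\|v\|_t\le2a_v(t)\qquad\text{and}\qquad a_v(t)\ge e^{-\frac54(T-t)}a_v(T).
\]
\end{lemma}

\begin{proof}
Since $T-t$ is a sum of numbers in $[\Lambda,2\Lambda]$, it suffices to treat $s=T-t\in[\Lambda,2\Lambda]$. Then $\eta(T)\le e^{-2s}$ and $C_0e^{-s}\le\frac18$. Lemma \ref{onestep} gives
\[
\|v\|_t\le\tfrac32e^{-s}a_v(T),\qquad a_v(t)\ge\tfrac34e^{-s}a_v(T).
\]
Both claims follow, because $\frac34\ge e^{-s/4}$.
\end{proof}

\begin{lemma}\label{martin}
There is a harmonic function $K\ge0$ on $\Omega$, belonging to every $\cH_T$, such that $K(z_*)=1$ and $k:=a_K$ satisfies $0<\|K\|_t\le2k(t)$ for $t\ge T_0$. For large $t\le T$,
\begin{equation}\label{kvar}
\Big|\log\frac{k(T)}{k(t)}-(T-t)\Big|\le C\Big(\eta(t)+\int_t^T\eta(s)\,ds\Big).
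\end{equation}
Moreover, $K(t+iy)=k(t)(\sin_+y+o(1))$ as $t\to\infty$, uniformly in $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{blowup}, $\|u_T\|_T\le1\le2a_{u_T}(T)$ for large $T$. So Lemma \ref{cone} applies to $u_T$, and we may put $v_T=u_T/a_{u_T}(T_0)$. Two applications of that lemma give
\[
\|v_T\|_t\le2a_{v_T}(t)\le2e^{\frac54(t-T_0)}\qquad\text{for }T_0+\Lambda\le t\le T-\Lambda .
\]
Hence, along a sequence $T\to\infty$, the harmonic functions $v_T$ converge locally uniformly in $\Omega$ to some $K\ge0$. By bounded convergence, $K\in\cH_t$ for all $t$, $k(T_0)=1$, and $\|K\|_t\le2k(t)$ for $t\ge T_0$. Also $\|K\|_t\ge\|K\|_{T_0}\geq\frac\pi4$ for such $t$.

By \eqref{os2}, $k(T-s)=e^{-s}k(T)(1+O(\eta(T)))$ for $1\le s\le2$. If $T-t\ge1$, we obtain \eqref{kvar} by splitting $[t,T]$ into intervals of such lengths. If $T-t<1$, we compare both $k(t)$ and $k(T)$ with $k(t+2)$.

In particular, $k(t+A)\sim e^Ak(t)$ for fixed $A\ge1$. Applying \eqref{os1} with $T=t+A$, we get
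\[
\limsup_{t\to\infty}\ \sup_y\Big|\frac{K(t+iy)}{k(t)}-\sin_+y\Big|\le2C_0e^{-A}.
\]
Letting $A\to\infty$ proves the last assertion. It follows that $K>0$ on the bisector near $0$, and hence $K(z_*)>0$. Finally, divide $K$ by $K(z_*)$.
\end{proof}

\begin{lemma}\label{ratio}
For $T\ge T_0$ and $v\in\cH_T$, there is a real number $\xi$ such that
\[
\|v-\xi K\|_t\le Ce^{-\frac32(T-t)}\|v\|_T\qquad\text{for }T_0\le t\le T,
\]
where $C$ is independent of $v$, $t$ and $T$.
\end{lemma}

\begin{proof}
Let $t_n=T-n\Lambda$ for $0\le n\le N$, where $N$ is the largest integer with $t_N\ge T_0$. Put
\[
\xi_n=\frac{a_v(t_n)}{k(t_n)},\qquad v_n=v-\xi_nK,\qquad M_n=\|v_n\|_{t_n}.
\]
Then $a_{v_n}(t_n)=0$ and $M_0\le(1+\frac8\pi)\|v\|_T$. For $n<N$, Lemma \ref{onestep} gives
\begin{align*}
\|v_n\|_{t_{n+1}}&\le2C_0e^{-2\Lambda}M_n,\\
|\xi_{n+1}-\xi_n|\,k(t_{n+1})=|a_{v_n}(t_{n+1})|&\le C_0e^{-2\Lambda}M_n .
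\end{align*}
Since $\|K\|_t\le2k(t)$, it follows that $M_{n+1}\le4C_0e^{-2\Lambda}M_n\le e^{-\frac32\Lambda}M_n$. Lemma \ref{cone} applied to $K$ gives $k(t_n)\le e^{\frac54(j+1-n)\Lambda}k(t_{j+1})$ for $n\le j<N$. Therefore, with $\xi=\xi_N$,
\begin{align*}
\|v-\xi K\|_{t_n}&\le M_n+2k(t_n)\sum_{j=n}^{N-1}|\xi_{j+1}-\xi_j|\\
&\le M_n+2M_n\sum_{j\ge n}e^{-\frac14(j+1-n)\Lambda}\le Ce^{-\frac32n\Lambda}\|v\|_T .
\end{align*}
The claim for general $t$ follows because $\|\cdot\|_t$ increases with $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $r=\rho_0e^{-\alpha T}$. Lemma \ref{ratio} provides numbers $\xi_T$ such that
\begin{equation}\label{uT}
|u_T-\xi_TK|\le Ce^{-\frac32(T-t_+)}\quad\text{on }\Omega_T,\qquad t_+=\max\{t,0\}.
\end{equation}
Fix $A\ge1$ and take the first sine coefficient at $t=T-A$. This gives
\[
|a_{u_T}(T-A)-\xi_Tk(T-A)|\le Ce^{-\frac32A}.
\]
As $T\to\infty$, we have $a_{u_T}(T-A)\to\frac2\pi e^{-A}$ by \eqref{os2} and Lemma \ref{blowup}, while $k(T-A)\sim e^{-A}k(T)$. Hence $\limsup|\xi_Tk(T)-\frac2\pi|\le Ce^{-A/2}$. Since $A$ is arbitrary, $\xi_T\sim\frac2{\pi k(T)}$.

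By \eqref{kvar}, $k(T)=e^{T+o(T)}$. So \eqref{uT} shows that $u_T(z)/\xi_T\to K(z)$ for each $z\in\Omega$. Taking $z=z_*$, we get
\begin{equation}\label{hk}
h(r)\sim\xi_T\sim\frac2{\pi k(T)} .
\end{equation}
Thus $K$ is the limit in \eqref{hK}. Assertion $(ii)$ now follows from Lemma \ref{martin}, and $(iii)$ is \eqref{uT} with $\tilde h(r)=\xi_T$.

For $\gamma<\frac1\alpha$, \eqref{kvar} gives $k(t)/k(T)\le C_\gamma e^{-\alpha\gamma(T-t)}$ for $T_0\le t\le T$. Together with \eqref{uT} and $\|K\|_t\le2k(t)$, this proves $(iv)$.

Finally, \eqref{kvar} and \eqref{hk} show that $h$ is regularly varying of index $\frac1\alpha$. Under \eqref{Log} we have $\eta(t)=o(1/t)$. Then the right-hand side of \eqref{kvar} tends to $0$ whenever $t\to\infty$ with $T/t$ bounded, so $\ell$ is slowly varying. Under \eqref{Dini}, $\eta$ is integrable, so $\log k(t)-t$ has a finite limit. This proves $(i)$.
\end{proof}

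\section{Proofs of Theorems \ref{th1} and \ref{th2}}

Decrease $\rho_0$ so that \eqref{M} holds on $\Omega\cap B_{\rho_0}$ with $g$ bounded. This does not affect the statements of the theorems.

\subsection{The case $2b<\frac1\alpha$}

Let $\beta=2\alpha b\in(0,1)$, fix $\beta'\in(\beta,1)$, and let $r=\rho_0e^{-\alpha T}$. In strip coordinates, $d\mu=\alpha^2\rho_0^{2b}e^{-\beta t}g\,dt\,dy$ on $D$. By Proposition \ref{prop}$(iv)$, $u_T\le Ce^{-\beta'(T-t_+)}$ on $\Omega_T$. Substituting $t=T+s$, we obtain
\[
\frac{\nu(B_r)}{r^{2b}}=\alpha^2\iint_{D-T}(u_T\,g)(T+s+iy)\,e^{-\beta s}\,ds\,dy+O(e^{-(\beta'-\beta)T}).
\]
The integrand is bounded by $C\min\{1,e^{\beta's}\}e^{-\beta s}$, which is integrable over $S_{1/2}$. By \eqref{sandwich}, Lemma \ref{blowup} and dominated convergence,
\[
\lim_{r\to0}\frac{\nu(B_r)}{r^{2b}}=\alpha^2\int_0^\pi\!\!\int_\R\PP(X_y>-s)e^{-\beta s}\,ds\,dy=\frac{\alpha^2}\beta\int_0^\pi\E\,e^{\beta X_y}\,dy .
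\]
The function $H_\beta(t+iy)=e^{\beta t}\cos(\beta(y-\frac\pi2))$ is harmonic and positive on $\overline{S_0}$, and $H_\beta^{\beta'/\beta}\le CH_{\beta'}$ there. So $H_\beta(W)$, stopped on leaving $S_0$, is a martingale bounded in $L^{\beta'/\beta}$. Optional stopping gives
\[
\E\,e^{\beta X_y}=\frac{\cos(\beta(y-\frac\pi2))}{\cos(\frac{\pi\beta}2)} .
\]
The limit therefore equals $\frac{2\alpha^2}{\beta^2}\tan\frac{\pi\beta}2=\frac{\tan(\pi\alpha b)}{2b^2}$. This is the first formula in \eqref{main}.

\subsection{The case $2b\ge\frac1\alpha$}

Let $I(r)=\int_{\Omega\setminus B_r}K\,d\mu$. We integrate the estimate of Proposition \ref{prop}$(iii)$ over $\Omega\setminus B_r$, and use $\omega\le1$ on $B_r$. This gives
\begin{equation}\label{nuI}
\nu(B_r)=\tilde h(r)I(r)+O\big(r^{2b}+r^{\frac3{2\alpha}}\log\tfrac1r\big).
\end{equation}
By Proposition \ref{prop}$(ii)$ and \eqref{M}, for $r<r'\le\rho_0$,
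\begin{equation}\label{I}
I(r)-I(r')=\frac{4\alpha}\pi\int_r^{r'}\chi(s)\frac{s^{2b-1}}{h(s)}\,ds,\qquad\text{where }\chi(s)\to1\text{ as }s\to0.
\end{equation}
Since $h$ is regularly varying of index $\frac1\alpha$, it follows that for each $A>1$,
\begin{equation}\label{IA}
\frac{h(r)\big(I(r)-I(Ar)\big)}{r^{2b}}\to\frac{4\alpha}\pi\int_1^Ax^{2b-1-\frac1\alpha}dx\qquad\text{as }r\to0.
\end{equation}
The right-hand side tends to infinity with $A$, because $2b\ge\frac1\alpha$. Hence $r^{2b}=o(h(r)I(r))$. Also $h(r)=r^{1/\alpha+o(1)}$ and $I(0+)>0$. So the error term in \eqref{nuI} is negligible, and
\begin{equation}\label{hI}
\nu(B_r)\sim h(r)I(r).
\end{equation}

If $\int_0^{\rho_0}s^{2b-1}h(s)^{-1}ds$ converges, then $I(r)\to\int_\Omega K\,d\mu\in(0,\infty)$ by \eqref{I}. The integral does converge when $2b>\frac1\alpha$. If it diverges, then $2b=\frac1\alpha$, so $\frac{4\alpha}\pi=\frac2{\pi b}$, and \eqref{I} gives $I(r)\sim\frac2{\pi b}\int_r^{\rho_0}s^{2b-1}h(s)^{-1}ds$. This proves \eqref{general}.

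By \eqref{IA}, $I(r)-I(Ar)=O(r^{2b}/h(r))=o(I(r))$, so $I$ is slowly varying. Together with \eqref{hI} and $r^{2b}=o(h(r)I(r))$, this proves assertion $(i)$ of Theorem \ref{th2}. Assertion $(iii)$ is immediate from \eqref{general}.

For $(ii)$, let $2b=\frac1\alpha$, $x=\log\frac1r$ and $x_0=\log\frac1{\rho_0}$. The integral in the second line of \eqref{general} equals $\int_{x_0}^xdx'/\ell(x')$. Karamata's theorem and its converse \cite[Proposition 1.5.8 and Theorem 1.6.1]{BGT} state that
\[
\int_{x_0}^x\frac{dx'}{\ell(x')}\sim\frac{x}{\ell(x)}\quad\text{as }x\to\infty
\]
if and only if $\ell$ is slowly varying. This proves $(ii)$ when $\int^\infty dx/\ell(x)=\infty$. If $\int^\infty dx/\ell(x)<\infty$, then $\ell$ is not slowly varying. In that case the second formula in \eqref{main} fails too, since by \eqref{general} it would force $\ell(x)\sim cx$. The proof of Theorem \ref{th2} is complete.

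The last two formulas in \eqref{main} follow from Theorem \ref{th2} and Proposition \ref{prop}$(i)$. Under \eqref{Dini} we have $\lim r^{-1/\alpha}\omega(z,B_r)=\ell(\infty)K(z)$, which identifies $\kappa=\ell(\infty)\int_\Omega K\,d\mu$. This completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th3}}

We use the domains of Lemma \ref{construction} in the appendix. We take $\mu$ to be $|z|^{2b-2}d^2z$ on $\Omega\cap B_\rho$, with $\rho<|z_*|$, plus a point mass at $z_*$. In the first case of \eqref{general}, we can give $\int_\Omega K\,d\mu$ any prescribed positive value by first taking $\rho$ small and then adjusting the point mass.

$(i)$ If $2b>\frac1\alpha$, choose $\Omega$ with $h(r)\sim cr^{1/\alpha}L(r)$, and arrange that $\int_\Omega K\,d\mu=1/c$. Then \eqref{general} gives the claim.

If $2b=\frac1\alpha$, fix a small $r_1>0$ and put
\[
J(r)=\frac2{\pi b}\int_r^{r_1}\frac{ds}{sL(s)}.
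\]
The function $e^{-J}$ is slowly varying, because $L(0+)=\infty$. Choose $\Omega$ with $h(r)\sim cr^{1/\alpha}L(r)e^{-J(r)}$. Then
\[
\frac2{\pi b}\frac{s^{2b-1}}{h(s)}\sim\frac1c\,\frac{2}{\pi b}\,\frac{e^{J(s)}}{sL(s)},
\]
and the right-hand side equals $-\frac1c\frac{d}{ds}e^{J(s)}$ almost everywhere. If $J(0+)=\infty$, the second line of \eqref{general} gives $\nu(B_r)\sim r^{1/\alpha}L(r)$. If $J(0+)<\infty$, the first line applies and $h(r)\sim c'r^{1/\alpha}L(r)$. We then arrange that $\int_\Omega K\,d\mu=1/c'$.

$(ii)$ Choose $\Omega$ with defect $O(1/\log\frac1r)$ and $\ell(x)\sim cx^{-\lambda}$. Then $\ell(x)\int^xdx'/\ell(x')\sim x/(1+\lambda)$, and \eqref{general} gives the claim.

$(iii)$ Take $\rho_0$ with $\varepsilon(\rho_0)<\pi\alpha/2$, and let
\[
\Omega=\{se^{i\vartheta}:0<s<\rho_0,\ \varepsilon(s)<\vartheta<\pi\alpha\}.
\]
Since $\varepsilon>0$, this is a Jordan domain, and it has defect $\varepsilon$. We use the Ahlfors--Beurling estimate (\cite[Theorem IV.6.2]{GM}, after an inversion). If a Jordan domain meets each circle $\partial B_s$, $r<s<|z_*|$, in a single arc of length $s\Theta(s)$, then
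\[
\omega(z_*,B_r)\le C\exp\Big(-\pi\int_r^{|z_*|}\frac{ds}{s\Theta(s)}\Big).
\]
Here $\pi/\Theta(s)=\pi/(\pi\alpha-\varepsilon(s))\ge\frac1\alpha+\frac{\varepsilon(s)}{\pi\alpha^2}$. Hence $h(r)=o(r^{1/\alpha})$, and $\nu(B_r)=o(r^{1/\alpha})$ by \eqref{general}.

\section{Proofs of Theorems \ref{th4} and \ref{th5}}

\subsection{Localization}

Let $\Omega$ be as in Theorem \ref{th4}. Decrease $\rho_0$ so that all defects are at most $\pi$, and put $\rho_1=\rho_0/256$. It is shown in \cite[Lemma 6.1]{CL}, by a Brownian motion argument, that H\"older-$C^1$ corners decouple up to an error $O(r^{1/\alpha})$. That error is too large for our purposes when $2b>\frac1\alpha$. Repeating the argument over successive excursions removes it.

\begin{lemma}\label{local}
For every finite measure $\mu$ on $\Omega$, there are finite measures $\mu_j$ on $U_j$ such that $\mu_j=\mu$ on $U_j\cap B_{\rho_1}$ and
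\[
\Bal(\mu,\partial\Omega)=\sum_{j=1}^m\Bal(\mu_j,\partial U_j)\qquad\text{on }B_{\rho_1}.
\]
\end{lemma}

\begin{proof}
Start $W$ according to $\mu$. Let $\tau_1\geq0$ be its first time in $\overline{B_{\rho_1}}$. Let $\tau_n'$ be the first time after $\tau_n$ at which it reaches $\partial B_{\rho_0}$, and let $\tau_{n+1}$ be the first time after $\tau_n'$ at which it returns to $\overline{B_{\rho_1}}$. Define a measure on $\Omega\cap B_{\rho_0}$ by
\[
\tilde\mu(A)=\sum_{n\ge1}\PP_\mu(\tau_n<\tau,\ W_{\tau_n}\in A).
\]
It is the sum of $\mu|_{B_{\rho_1}}$ and a measure on $\partial B_{\rho_1}$. Lemma \ref{crossing}$(i)$ with $w=4\pi$ gives $\PP_\mu(\tau_{n+1}<\tau)\le\frac12\PP_\mu(\tau_n<\tau)$, so $\tilde\mu$ is finite.

Let $E\subset B_{\rho_1}$ be a Borel set. If $W_\tau\in E$, then $\tau_n<\tau<\tau_n'$ for exactly one $n$. The strong Markov property at $\tau_n$ therefore gives
\[
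\nu(E)=\int\omega(z,E,\Omega\cap B_{\rho_0})\,d\tilde\mu(z).
\]
For $z\in U_j$, the integrand equals $\omega(z,E,U_j)$. So we can take $\mu_j=\tilde\mu|_{U_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}

We begin with $(ii)$. Given $A>0$, choose $\rho>0$ so small that Lemma \ref{crossing} applies with $w=\frac\pi{2A}$ for all $R\le\rho$. For $r<\rho$ and $z\in\Omega$, that lemma gives
\[
\big|\omega(z,B_r)-\mathbf 1_{B_r}(z)\big|\le4\min\Big\{\frac{|z|}r,\frac r{|z|}\Big\}^A+4\Big(\frac r\rho\Big)^A .
\]
Let $M(r)=\mu(B_r)$ and $x>1$. On the annulus $r/x\le|z|<xr$ we use the trivial bound $1$ instead. Integration then yields
\begin{equation}\label{cusp}
\begin{aligned}
|\nu(B_r)-M(r)|\le{}&M(xr)-M(r/x)+4x^{-A}M(r)\\
&+4\sum_{n\ge0}(2^nx)^{-A}M(2^{n+1}xr)+O(r^A).
\end{aligned}
\end{equation}
Suppose that $M$ is regularly varying of index $\gamma$; necessarily $\gamma\ge0$. By Potter's bound \cite[Theorem 1.5.6]{BGT} and the boundedness of $M$, we have $M(sr)\le Cs^{\gamma+1}M(r)$ for all $s\ge1$ and all small $r$. For $A\ge\gamma+2$ we also have $r^A=o(M(r))$. Hence
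\[
\limsup_{r\to0}\Big|\frac{\nu(B_r)}{M(r)}-1\Big|\le x^\gamma-x^{-\gamma}+Cx^{\gamma+1-A},
\]
with $C$ independent of $A$. Letting $A\to\infty$ and then $x\to1$ proves $(ii)$.

For $(i)$, write $\nu(B_r)=\sum_j\nu_j(B_r)$ with $\nu_j=\Bal(\mu_j,\partial U_j)$, as in Lemma \ref{local}. Each $\mu_j$ satisfies \eqref{M} on $U_j$. If $\alpha_j=0$, then $\mu_j(B_r)=o(r^{2b})$. In that case \eqref{cusp}, applied on $U_j$ with $x=2$ and $A>2b$, gives $\nu_j(B_r)=o(r^{2b})$ by dominated convergence. If $\alpha_j>0$, then Theorems \ref{th1} and \ref{th2} apply to $\nu_j$. In particular, $\nu_j(B_r)$ is regularly varying of index $\min\{2b,1/\alpha_j\}$.

When $2b<\frac1\alpha$, we sum the first formula in \eqref{main} over $j$. When $2b\ge\frac1\alpha$, Theorem \ref{th2}$(i)$ shows that the terms with $\alpha_j<\alpha$ are negligible compared with those with $\alpha_j=\alpha$. Summing the latter completes the proof.

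\subsection{Proof of Theorem \ref{th5}}

For small $\rho_0$, the modulus $|z|$ is strictly monotone along each arc $C_\pm\cap B_{\rho_0}$. So $U=\Omega\cap B_{\rho_0}$ is a bounded Jordan domain with the same corner. By Lemma \ref{local}, $\nu=\Bal(\mu_1,\partial U)$ near $0$, where $\mu_1$ is finite and satisfies \eqref{M}.

Let $f$ map the upper half-plane $\mathbb H$ conformally onto $U$, with $f(0)=0$. By \cite[Theorem 3.9]{P}, at a Dini-smooth corner the functions $f(w)/w^\alpha$ and $f'(w)/w^{\alpha-1}$ are continuous and non-zero on $\overline{\mathbb H}\cap B_a$ for some $a>0$. After rescaling $w$, we have
\[
|f(w)|\sim|w|^\alpha,\qquad|f'(w)|\sim\alpha|w|^{\alpha-1}\qquad\text{as }w\to0 .
\]
Let $\beta=2\alpha b$, and decrease $a$ if necessary. The pullback $\hat\mu$ of $\mu_1$ under $f$ is finite. On $\mathbb H\cap B_a$ it equals $\hat g(w)|w|^{\beta-2}d^2w$, where $\hat g$ is bounded and $\hat g(w)\to\alpha^2$ as $w\to0$. By conformal invariance, for real $x$ with $0<|x|<a/2$,
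\[
\frac{d\nu}{|dz|}(f(x))=\frac{q(x)}{|f'(x)|},\qquad q(x)=\frac1\pi\int_{\mathbb H}\frac{\im w}{|w-x|^2}\,d\hat\mu(w).
\]
The kernel is at most $1/|w-x|$, so $q$ is continuous at these $x$. The region $|w|\ge a$ contributes a function that is continuous at $x=0$ as well. We distinguish three cases as $x\to0$.
\begin{itemize}
\item If $\beta<1$, substitute $w=|x|w'$ in the integral over $|w|<a$. Dominated convergence gives
\[
|x|^{1-\beta}q(x)\to\frac{\alpha^2}\pi\int_{\mathbb H}\frac{\im w}{|w-1|^2}|w|^{\beta-2}d^2w\in(0,\infty).
\]
By reflection, the limit is the same from both sides.
\item If $\beta=1$, the region $|w|\le2|x|$ contributes $O(1)$. Outside it, the kernel equals $\frac{\im w}{|w|^2}(1+O(|x|/|w|))$. Hence $q(x)\sim\frac{2\alpha^2}\pi\log\frac1{|x|}$.
\item If $\beta>1$, the region $|w|\le2|x|$ contributes $O(|x|^{\beta-1})$. Outside it, the kernel is at most $4/|w|$. Hence $q(x)\to q(0)\in(0,\infty)$ by dominated convergence.
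\end{itemize}
Thus, in the three respective cases, the density of $\nu$ is asymptotic to
\[
A|z|^{2b-1},\qquad A|z|^{2b-1}\log\tfrac1{|z|},\qquad A|z|^{\frac1\alpha-1},
\]
with the same constant $A>0$ on both arcs. Along each arc, $|dz|=(1+o(1))\,d|z|$. Integrating, we find that $\nu(B_r)$ is asymptotic to $\frac Abr^{2b}$, $\frac Abr^{2b}\log\frac1r$ and $2\alpha Ar^{1/\alpha}$, respectively. Theorem \ref{th1} applies by Lemma \ref{cornerlemma}, and it identifies $A$ as $\frac{\tan(\pi\alpha b)}{2b}$, $\frac2\pi$ and $\frac\kappa{2\alpha}$. This completes the proof.

\section{Application}

Consider the planar Coulomb gas with potential $|z|^2$. Its equilibrium measure is $\frac1\pi d^2z$ on the unit disk $\mathbb D$. Let $\Omega$ be a Jordan domain with $\overline\Omega\subset\mathbb D$, and forbid the particles to enter $\Omega$. The equilibrium measure then becomes $\frac1\pi d^2z|_{\mathbb D\setminus\Omega}+\nu$, where $\nu=\Bal(\frac1\pi d^2z|_\Omega,\partial\Omega)$ \cite{AR,C}. At a Dini-smooth corner $z_0$ of the wall, Theorem \ref{th5} with $b=1$ gives
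\[
\frac{d\nu}{|dz|}(z)\sim\begin{cases}
\frac{\tan(\pi\alpha)}{2\pi}\,|z-z_0|&\text{if }\alpha<\frac12,\\[1mm]
\frac2{\pi^2}\,|z-z_0|\log\frac1{|z-z_0|}&\text{if }\alpha=\frac12,\\[1mm]
c\,|z-z_0|^{\frac1\alpha-1}&\text{if }\alpha>\frac12.
\end{cases}
\]
So at acute and right angles, the line charge is determined to leading order by the angle alone. The constant $\frac2{\pi^2}$ agrees with the explicit series for a rectangle in \cite{C}. At an acute corner, Theorem \ref{th1} shows that $\nu(B_r)\sim\frac{\tan(\pi\alpha)}{2\pi}r^2$ however rough the two sides of the wall are.

\appendix

\section{Corners with prescribed harmonic measure}

\begin{lemma}\label{construction}
\begin{enumerate}[$(i)$]
\item Let $0<\alpha<2$, and let $L$ be slowly varying at $0$. There is a bounded Jordan domain with a corner of opening $\pi\alpha$ at $0$, formed by $C^1$ arcs, such that $h(r)\sim cr^{1/\alpha}L(r)$.
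\item Let $0<\alpha\le2$ and $\lambda>0$. There is such a domain with defect $O(1/\log\frac1r)$ and $h(r)\sim cr^{1/\alpha}(\log\frac1r)^{-\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Put $p(t)=-\log L(e^{-\alpha t})$ for large $t$, and $p(t)=0$ otherwise. Then $p(t+s)-p(t)\to0$ as $t\to\infty$, locally uniformly in $s$. Also $|p(t+s)-p(t)|\le C(1+|s|)$ for all $t$ and $s$. Define the entire function
\[
G(\zeta)=\frac1{\sqrt\pi}\int_\R p(s)e^{-(\zeta-s)^2}ds .
\]
The kernel has integral $1$ for every $\zeta$. So dominated convergence and Cauchy's estimate give
\begin{equation}\label{G}
G(t+iy)-p(t)\to0,\qquad G'(t+iy)\to0\qquad\text{as }t\to\infty,
\end{equation}
uniformly for $|y|\le\pi$.

Let $\Psi(\zeta)=\zeta+G(\zeta)$. For large $t_1$, we have $\re\Psi'>\frac12$ on the convex set $\{t>t_1,\ |y|<\pi\}$, so $\Psi$ is injective there. By \eqref{G} and the implicit function theorem, for $|v|\le\frac\pi2$ the level set $\im\Psi=v$ in this set is a smooth graph $y=y_v(t)$, with $y_v\to v$ and $y_v'\to0$. Along this graph, $\re\Psi=t+p(t)+o(1)$ increases to infinity. Hence, for large $t_2$, the function $\Psi$ maps a domain $D$ conformally onto the half-strip
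\[
\Sigma=\{\re\zeta>t_2,\ |\im\zeta|<\tfrac\pi2\}.
\]

Since $\alpha<2$, the map $\zeta\mapsto e^{-\alpha\zeta}$ is injective on $\overline D$ if $t_2$ is large. The image $\Omega$ of $D$ is a bounded Jordan domain with a corner of opening $\pi\alpha$ at $0$. Its two arcs are $C^1$ up to $0$, because $y_{\pm\pi/2}'\to0$.

For $r=e^{-\alpha T}$, the set $\partial\Omega\cap B_r$ corresponds to two half-lines on the sides of $\Sigma$, each starting at real part $T+p(T)+o(1)$. The map $\zeta\mapsto\sinh(\zeta-t_2)$ takes $\Sigma$ onto the right half-plane. Computing harmonic measure there gives $h(r)\sim ce^{-T-p(T)}=cr^{1/\alpha}L(r)$.

$(ii)$ Repeat the construction with $G(\zeta)=\lambda\log\zeta$ and $p(t)=\lambda\log t$, which satisfy \eqref{G}. The boundary graphs solve $y+\lambda\arctan(y/t)=\pm\frac\pi2$. Hence $y_{\pm\pi/2}(t)=\pm\frac\pi2+O(1/t)$, which gives the bound on the defect. Also $|y_{\pm\pi/2}|<\frac\pi2$, so $e^{-\alpha\zeta}$ is injective on $\overline D$ even when $\alpha=2$.
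\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AR} K. Adhikari and N. K. Reddy, Hole probabilities for finite and infinite Ginibre ensembles, \emph{Int. Math. Res. Not.} (2017), 6694--6730.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{C} C. Charlier, Hole probabilities and balayage of measures for planar Coulomb gases, arXiv:2311.15285.

\bibitem{CL} C. Charlier and J. Lenells, Balayage of measures: behavior near a corner, \emph{Rev. Mat. Iberoam.} \textbf{42} (2026), 831--854. Numbering refers to arXiv:2403.02964.

\bibitem{CLcusp} C. Charlier and J. Lenells, Balayage of measures: behavior near a cusp, arXiv:2408.05487.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{H} H. Hu, Z. Long, H. Tao, Q. Wu and W. Zou, Positive solutions of power equations in planar corner domains, arXiv:2611.12421.

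\bibitem{Ko} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} \textbf{16} (1967), 209--292.

\bibitem{KM} V. Kozlov and V. Maz'ya, Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary, \emph{Ann. Mat. Pura Appl.} \textbf{184} (2005), 185--213.

\bibitem{KL} D. Kriventsov and Z. Li, Asymptotic expansions for harmonic functions at conical boundary points, arXiv:2307.10517.

\bibitem{O} A. Ostrowski, \"Uber den Habitus der konformen Abbildung am Rande des Abbildungsbereiches, \emph{Acta Math.} \textbf{64} (1935), 81--184.

\bibitem{P} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{SaTo} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} \textbf{118} (1983), 525--571.

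\bibitem{W} S. E. Warschawski, On conformal mapping of infinite strips, \emph{Trans. Amer. Math. Soc.} \textbf{51} (1942), 280--335.
\end{thebibliography}

\end{document}
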